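\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\subs}[1]{\par\medskip\refstepcounter{equation}\noindent
{\bf (\theequation)\quad #1.}\quad}

\newcommand{\g}{\mathfrak g}
\newcommand{\be}{\mathfrak b}
\newcommand{\ap}{\alpha}
\newcommand{\esi}{\varepsilon}
\newcommand{\ch}{\mathcal H}
\newcommand{\Ab}{\mathfrak{Ab}}
\newcommand{\HW}{\widehat W}
\newcommand{\HD}{\widehat\Delta}
\newcommand{\HP}{\widehat\Pi}
\newcommand{\mw}[1]{w\langle #1\rangle}

\begin{document}

\title{Rootlets of Abelian ideals via a coset decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix a complex simple Lie algebra $\g$ and a Borel subalgebra $\be$, with positive
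roots $\Delta^+$, highest root $\theta$ and Weyl group $W$. An Abelian ideal of
$\be$ is a sum of root spaces, so it can be viewed as a subset
$I\subset\Delta^+$. D.~Peterson encoded $I$ by a `minuscule' element $\mw I$ of the
affine Weyl group $\HW$, see \cite{Ko}. From this element, Panyushev \cite{P1}
extracted a long positive root $\tau(I)$, the \emph{rootlet} of
$I\ne\varnothing$. His main theorem \cite[Theorem~3.1]{P1} concerns the set
$\Ab_\mu$ of Abelian ideals with rootlet $\mu$, ordered by inclusion. For every long
positive root $\mu$,

\begin{itemize}
\item $\Ab_\mu$ has a least and a greatest element;
\item the least element has dimension $1+(\rho,\theta^\vee-\mu^\vee)$;
\item an ideal lying between two members of $\Ab_\mu$ is again in $\Ab_\mu$.
\end{itemize}

\noindent
This explains the bijection between maximal Abelian ideals and long simple roots
that was observed in \cite{PR}. The purpose of this note is to derive the theorem
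from a single computation of an inversion set.

The proof in \cite[Sections~2--4]{P1} enlarges ideals one root at a time. It
analyses how two such extensions interact, and then runs separate inductions for the
surjectivity of $\tau$, the least element, the greatest element and the dimension.
Suter \cite{Su} describes the fibres completely. He sorts the ideals by their
intersection with $\ch=\{\gamma\in\Delta^+\mid(\gamma,\theta)>0\}$, and uses
Kostant's characterisation of Abelian ideals by a norm equality. Cellini and Papi
\cite{CP2} pass through a finer partition, which rests on a structure theorem for the
translation parts of minuscule elements. For simple $\mu$, the theory is extended to
$\mathbb Z_2$-graded Lie algebras in \cite{CMPP}.

Our argument starts from an arbitrary minuscule $w=\mw I\ne1$. Let $s_0$ be the affine
simple reflection, and write
\[
   ws_0=xu,\qquad u\in W,\quad x \text{ the shortest element of } ws_0W .
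\]
On comparing inversion sets, one sees at once that $u$ is the shortest element
$w_\mu$ taking $\theta$ to $\mu=\tau(I)$, and that $x$ is the minuscule element of an
ideal orthogonal to $\mu$. The computation is reversible. Hence
\begin{center}
\emph{$\Ab_\mu$ is isomorphic to the poset of all ideals of $\Delta^+$ orthogonal to $\mu$,}
\end{center}
and the latter visibly has a least and a greatest element. No extensions of ideals,
inductions over roots or case distinctions occur. That $\tau$ takes values in the
long positive roots, and takes all of them, comes out of the same computation. So
does the description of $\Ab_\mu$ that was verified type by type in
\cite[Section~5]{P1}. Apart from textbook facts, we use only Peterson's
correspondence, which is needed to define $\tau$. We do not use his count of the
Abelian ideals.

What is offered as new is this derivation, not the statements. The element $w_\mu s_0$
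is from \cite[Theorem~4.2]{P1} and \cite{Su}. The product form of the other minuscule
elements of a fibre is, in different notation, Suter's main theorem; see also
\cite{CP2}. The description of $w_\mu$ as a coset representative is used in
\cite[Section~7]{CP2} and \cite{CMPP}. The fact that $I\cap\ch$ and $\tau(I)$
determine each other is stated in \cite[Proposition~3.2]{P2}, where it is deduced
from the results of \cite{P1}.

Section~\ref{prelim} fixes the notation. The computation is carried out in
Section~\ref{factor}. In Section~\ref{posets}, we read off the main theorem and
classify the maximal Abelian ideals. Section~\ref{examples} contains two examples.

\section{Preliminaries on ideals and inversion sets}\label{prelim}

\subs{Notation}
Let $\Delta$ be the root system of $\g$, $\Pi$ the set of simple roots, $\rho$ the
half-sum of $\Delta^+$, and $\Delta^+_l$ the set of long positive roots (all roots
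count as long if there is one root length). The rational span $V$ of $\Delta$ carries a
$W$-invariant inner product, and $\gamma^\vee=2\gamma/(\gamma,\gamma)$. Put
$\Delta(i)=\{\gamma\in\Delta\mid(\gamma,\theta^\vee)=i\}$ and
$\Delta^+(0)=\Delta(0)\cap\Delta^+$. As $\theta$ is long and dominant,
\[
  \Delta^+=\Delta^+(0)\sqcup\ch,\qquad \ch=\Delta(1)\sqcup\{\theta\},
\]
and $\gamma\mapsto\theta-\gamma=-s_\theta(\gamma)$ is an involution of $\Delta(1)$.

Extend the form to $V\oplus\mathbb Q\delta$ by placing $\delta$ in its radical. The
affine real roots are $\HD=\Delta+\mathbb Z\delta$, the positive ones are
$\HD^+=\Delta^+\sqcup(\Delta+\mathbb Z_{>0}\delta)$, and the simple ones are
$\HP=\Pi\cup\{\ap_0\}$, where $\ap_0=\delta-\theta$. The group $\HW$ is generated by the
reflections $s_\ap$, $\ap\in\HP$, and fixes $\delta$. The reflection $s_0=s_{\ap_0}$ satisfies
\begin{equation}\label{s0}
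 s_0(\theta)=2\delta-\theta,\qquad
 s_0(\delta-\gamma)=\begin{cases}\theta-\gamma,&\gamma\in\Delta(1),\\
                                 \delta-\gamma,&\gamma\in\Delta(0).\end{cases}
\end{equation}
The \emph{inversion set} of $w\in\HW$ is $N(w)=\{\beta\in\HD^+\mid w(\beta)\notin\HD^+\}$.

\subs{Ideals and rootlets}
A subset $I\subset\Delta^+$, possibly empty, is an \emph{ideal} if
$(I+\Delta^+)\cap\Delta\subset I$. It is \emph{Abelian} if moreover
$(I+I)\cap\Delta=\varnothing$. These conditions say that
$\bigoplus_{\gamma\in I}\g_\gamma$ is an ideal, respectively an Abelian ideal, of $\be$;
its dimension is $\#I$. A union of ideals is an ideal. Every positive root other than
$\theta$ remains a root after adding a suitable simple root. So each root of an ideal
$I$ is joined to $\theta$ by a chain in $I$ whose steps are simple roots. In particular,
$\theta\in I$ unless $I=\varnothing$.

Peterson's correspondence (\cite{Ko}, \cite[Proposition~2.8]{CP1}) is the following statement.
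\begin{itemize}
\item[(P)] \emph{A subset $I\subset\Delta^+$ is an Abelian ideal if and only if
$\delta-I=N(w)$ for some $w\in\HW$.}
\end{itemize}
Such a $w$ is unique. It is called \emph{minuscule} and denoted by $\mw I$. For
$I\ne\varnothing$, the rootlet is defined by
\[
   \tau(I)=\mw I(\ap_0)+\delta=\mw I(2\delta-\theta),
\]
and $\Ab_\mu=\tau^{-1}(\mu)$. For the moment, $\tau(I)$ is only known to be an affine root.

\subs{Inversion sets}
We need four standard facts.
\begin{itemize}
\item[(N1)] \emph{A root $\ap\in\HP$ lies in exactly one of $N(w)$ and $N(ws_\ap)$, and
$s_\ap$ maps $N(w)\setminus\{\ap\}$ onto $N(ws_\ap)\setminus\{\ap\}$.}
This holds because $s_\ap$ permutes $\HD^+\setminus\{\ap\}$.

\item[(N2)] \emph{$w$ fixes every vector $v$ orthogonal to $N(w)$.}
Indeed, if $w\ne1$, then $N(w)$ contains some $\ap\in\HP$, and $s_\ap(v)=v$. By (N1),
$v$ is orthogonal to the smaller set $N(ws_\ap)$, so we may replace $w$ by $ws_\ap$.

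\item[(N3)] \emph{Let $W_S$ be the group generated by the reflections in
$S\subset\HP$. Each coset $wW_S$ contains exactly one $x$ with $x(S)\subset\HD^+$,
namely its shortest element.} See \cite[5.4,~5.12]{Hu}.

\item[(N4)] \emph{If $u\in W$, $x\in\HW$ and $x(\Pi)\subset\HD^+$, then
$N(xu)\cap\Delta=N(u)$ and $N(xu)\setminus\Delta=u^{-1}N(x)$.}
Indeed, $x$ preserves the sign of every root in $\Delta$, while $u$ permutes each of the sets
$\Delta$ and $\HD^+\setminus\Delta$.
\end{itemize}

\section{A factorisation of minuscule elements}\label{factor}

We attach to each $\mu\in\Delta^+_l$ an element of $W$ and an ideal.

\begin{lem}\label{wmu}
There is a unique $w_\mu\in W$ with $w_\mu(\theta)=\mu$ and $N(w_\mu)\subset\Delta(1)$.
It satisfies $\#N(w_\mu)=(\rho,\theta^\vee-\mu^\vee)$.
\end{lem}

\begin{proof}
Let $S=\Pi\cap\Delta(0)$. Since $\theta$ is dominant, $\Delta^+(0)$ consists of the
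positive roots in the span of $S$, and the stabiliser of $\theta$ in $W$ is $W_S$
\cite[1.12]{Hu}. All long roots are conjugate, so the $u\in W$ with $u(\theta)=\mu$
form one coset of $W_S$. For these $u$ we have $\theta\notin N(u)$, so
$N(u)\subset\Delta(1)$ is equivalent to $u(S)\subset\Delta^+$. Now (N3) gives the
first assertion. For the second, pair the usual identity
$\rho-w_\mu^{-1}(\rho)=\sum_{\gamma\in N(w_\mu)}\gamma$ with $\theta^\vee$.
\end{proof}

Let $M_\mu$ be the union of all ideals that consist of roots orthogonal to $\mu$.
It is the largest such ideal.

\begin{lem}\label{Mmu}
The ideal $M_\mu$ is Abelian.
\end{lem}

\begin{proof}
Choose $\ap\in\Pi$ with $(\ap,\mu)\ne0$. Any $\gamma\in M_\mu$ is joined to $\theta$
by a chain in $M_\mu$. The steps of the chain are simple roots orthogonal to $\mu$, hence
different from $\ap$. So $\gamma$ has the same $\ap$-coefficient as $\theta$. A sum of
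two such roots has a larger $\ap$-coefficient than $\theta$, and is not a root.
\end{proof}

Set $J_\mu=\{\theta\}\cup\bigl(\theta-N(w_\mu)\bigr)$. This is a subset of $\ch$.

\begin{thm}\label{fact}
The non-empty Abelian ideals are precisely the sets
\[
   I=J_\mu\sqcup w_\mu^{-1}(A),
\]
where $\mu\in\Delta^+_l$ and $A$ is an ideal contained in $M_\mu$. For this $I$, one has
\[
   \tau(I)=\mu,\qquad I\cap\ch=J_\mu,\qquad \mw I=\mw A\,w_\mu s_0 .
\]
\end{thm}

\begin{proof}
Let $I$ be any subset of $\Delta^+$ containing $\theta$, and put $I_k=I\cap\Delta(k)$.
Let $w=xus_0$, where $u\in W$, $x\in\HW$ and $x(\Pi)\subset\HD^+$. By (N3), every element
of $\HW$ has this form. By (N1) and \eqref{s0}, the equality $N(w)=\delta-I$ is equivalent to
$N(xu)=(\theta-I_1)\sqcup(\delta-I_0)$. The first piece lies in $\Delta$ and the second
is disjoint from $\Delta$. Hence (N4) gives
\begin{equation}\label{key}
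  N(w)=\delta-I\quad\Longleftrightarrow\quad
  N(u)=\theta-I_1\ \text{ and }\ N(x)=\delta-u(I_0).
\end{equation}
When these conditions hold, $N(x)$ is orthogonal to $u(\theta)$. So, by \eqref{s0} and (N2),
\begin{equation}\label{root}
  \tau(I)=ws_0(\theta)=xu(\theta)=u(\theta).
\end{equation}
It remains to read \eqref{key} in both directions.

``$\Rightarrow$'' Let $I$ be a non-empty Abelian ideal and $w=\mw I$. Then
$N(u)=\theta-I_1\subset\Delta(1)$. Therefore $\mu:=u(\theta)$ lies in $\Delta^+_l$,
$u=w_\mu$, and $A:=u(I_0)$ lies in $\Delta^+$. As $N(x)=\delta-A$, the set $A$ is an
ideal by (P), and it is orthogonal to $\mu$. Finally, $\{\theta\}\cup I_1=J_\mu$ and
$I_0=w_\mu^{-1}(A)$.

``$\Leftarrow$'' Let $\mu$ and $A$ be given. By Lemma~\ref{Mmu}, $A$ is Abelian, so we
can take $x=\mw A$ and $u=w_\mu$. The roots of $u^{-1}(A)$ lie in $\Delta(0)$, and they
are positive because $u$ preserves signs on $\Delta(0)$. Thus $I=J_\mu\sqcup u^{-1}(A)$ is a
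subset of $\Delta^+$ with $I\cap\ch=J_\mu$, and it satisfies the right-hand side of \eqref{key}.
By (P), it is an Abelian ideal with $\mw I=xus_0$. By \eqref{root}, its rootlet is $\mu$.
\end{proof}

\section{The posets $\Ab_\mu$ and the maximal Abelian ideals}\label{posets}

\begin{thm}[Panyushev]\label{main}
The map $\tau$ sends the set of non-empty Abelian ideals onto $\Delta^+_l$. For each
$\mu\in\Delta^+_l$, the following holds.
\begin{itemize}
\item[\sf (i)] $\Ab_\mu$ has a unique minimal and a unique maximal element. They are
\[
  I(\mu)_{min}=J_\mu,\qquad I(\mu)_{max}=J_\mu\sqcup w_\mu^{-1}(M_\mu).
\]
\item[\sf (ii)] $\#I(\mu)_{min}=1+(\rho,\theta^\vee-\mu^\vee)$.
\item[\sf (iii)] If $I\subset K\subset I'$ are ideals and $I,I'\in\Ab_\mu$, then
$K\in\Ab_\mu$. The poset $\Ab_\mu$ is ranked by cardinality.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{fact}, the image of $\tau$ is $\Delta^+_l$, and $\Ab_\mu$ consists of the sets
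$J_\mu\sqcup w_\mu^{-1}(A)$, where $A$ runs over the ideals between $\varnothing$ and
$M_\mu$. This gives (i), and then (ii) is Lemma~\ref{wmu}.

In (iii), $K$ is non-empty and Abelian; let $\nu$ be its rootlet. Intersecting the
inclusions with $\ch$ gives $J_\mu\subset J_\nu\subset J_\mu$. Hence
$\nu=\tau(J_\nu)=\tau(J_\mu)=\mu$. If $I\ne I'$, then adjoining to $I$ a root of greatest
height in $I'\setminus I$ produces an intermediate ideal. So every covering relation in
$\Ab_\mu$ adds exactly one root.
\end{proof}

\begin{rmk}
The ideal $M_\mu$ is easy to write down. If $(\theta,\mu)\ne0$, it is empty. Otherwise it
consists of the $\gamma\in\Delta^+$ such that $\theta-\gamma$ is a sum, possibly empty, of
simple roots orthogonal to $\mu$. Indeed, these $\gamma$ form an ideal orthogonal to $\mu$,
which contains $M_\mu$ by the proof of Lemma~\ref{Mmu}. The affine root $\delta-\gamma$ has
connected support containing $\ap_0$, so this is the set called $M_\mu$ in
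\cite[Section~5]{P1}. Part (i) therefore includes the formula for $I(\mu)_{max}$ proposed there.
\end{rmk}

We also recover the principal application, \cite[Corollary~3.8]{P1}. For simple $\mu$, the
count of pairs used below appears in \cite[Lemma~3.3]{P2}; cf.\ \cite[Proposition~7.2]{CP2}.

\begin{cor}
The map $\tau$ restricts to a bijection from the maximal Abelian ideals to the long simple roots.
\end{cor}

\begin{proof}
Since $2(\rho,\theta^\vee)=2+\#\Delta(1)$, the set $\Delta(1)$ splits into
$(\rho,\theta^\vee)-1$ pairs $\{\gamma,\theta-\gamma\}$. An Abelian ideal contains at most one
root of each pair. If $I\in\Ab_\mu$, then $I\cap\ch=J_\mu$, so $I$ is disjoint from exactly
$(\rho,\mu^\vee)-1$ pairs. This number vanishes if and only if $\mu$ is simple.

Let $\mu$ be simple. Every Abelian ideal containing $I$ then meets $\ch$ in $J_\mu$, and so lies
in $\Ab_\mu$. Hence $I(\mu)_{max}$ is a maximal Abelian ideal, and it is the only one in $\Ab_\mu$.

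Let $\mu$ be non-simple. Among the roots of the pairs disjoint from $I$, choose $\gamma$ of
greatest height. We show that $K=I\cup\{\gamma\}$ is an Abelian ideal, so that $I$ is not maximal.
Suppose that $\eta=\gamma+\nu$ is a root outside $I$, with $\nu\in\Delta^+$. Then
$\eta\in\Delta(1)$, and $\theta-\eta\in I$ by the choice of $\gamma$. But then
$\theta-\gamma=(\theta-\eta)+\nu\in I$, a contradiction. So
$\mathfrak k=\bigoplus_{\beta\in K}\g_\beta$ is an ideal of $\be$. As $K$ contains no complete pair,
the ideal $[\mathfrak k,\mathfrak k]$ does not contain $\g_\theta$. It is therefore zero.
\end{proof}

\section{Examples}\label{examples}

\subs{$\g=\mathfrak{sl}_n$}
Write $(p,q)$ for the root $\esi_p-\esi_q$, and let $\mu=(i,j)$ with $i<j$. The permutation
$w_\mu$ sends $1$ to $i$ and $n$ to $j$, and is increasing on $\{2,\dots,n-1\}$. One finds
\[
 J_\mu=\{(1,q)\mid q\ge j\}\cup\{(p,n)\mid p\le i\},\qquad M_\mu=\{(p,q)\mid p<i,\ q>j\},
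\]
and $w_\mu^{-1}$ acts on $M_\mu$ by $(p,q)\mapsto(p+1,q-1)$. In terms of Ferrers diagrams, the
passage from $I$ to $A$ removes the outer hook $J_\mu$ and slides the remainder back into the corner.
Iterating Theorem~\ref{fact} gives the hook-by-hook formula for $\mw I$ of
\cite[Section~6]{P1}. The theorem may thus be viewed as hook removal in arbitrary type.

\subs{$\g=\mathbf F_4$}
Nine of the twelve long positive roots lie in $\ch$, and for them $M_\mu=\varnothing$. The
other three are orthogonal to $\theta$ but not to the unique simple root in $\ch$, so for them
$M_\mu=\{\theta\}$. Their fibres have two members each, with minuscule elements $w_\mu s_0$ and
$s_0w_\mu s_0$. Altogether there are $9+3\cdot2=2^4-1$ non-empty Abelian ideals, in agreement
with Peterson's count.

\end{document}
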